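\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\def\R{\mathbb{R}}
\def\eps{\varepsilon}

\begin{document}

\title{Optimal angular tolerance for asynchronous convergence\\ of robots with inaccurate sensors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how large an error in measured directions can be tolerated by memoryless robots in the plane
that must converge to a common point while acting on arbitrarily old observations.
In the error model of Cohen and Peleg, convergence is impossible for the angular error $\pi/3$,
while the known planar guarantee requires an error below $12^\circ$ and a semi-synchronous schedule.
We prove that every angular error below $\pi/3$ can be tolerated asynchronously, together with small distance errors,
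at a rate independent of the number of robots. Below $\pi/6$, any relative distance error smaller than one is admissible.
The proof controls the mutual distances of the segments that the robots have yet to travel.
A variant gives the optimal asynchronous tolerance $\pi/2$ when all errors within one observation coincide.
Finally, we prove for every number $N$ of robots the conjecture of Cohen and Peleg that their
restricted center-of-gravity algorithm converges asynchronously if the errors are small enough.
The error bound in this last result is of order $N^{-2}$.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}\label{sec:intro}
This paper concerns the convergence problem for $N\geq 2$ robots in the look--compute--move model \cite{SY, FPS},
with inaccurate sensors and unbounded delays.
Robot $i$ is a point $x_i(t)\in\R^d$, the case of main interest being $d=2$.
The robots are anonymous, run the same deterministic algorithm, and keep no memory from one cycle to the next.
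A cycle of robot $i$ starts with a \emph{look} at some time $s$, which returns approximations $\hat y_j$
of the relative positions $y_j:=x_j(s)-x_i(s)$. Following Cohen and Peleg \cite{CP08}, we assume only that
\begin{equation}\label{err}
   (1-\eps)|y_j| \leq |\hat y_j| \leq (1+\eps)|y_j|, \qquad \angle(\hat y_j,y_j)\leq\theta, \qquad j=1,\dots,N.
\end{equation}
The errors are chosen by an adversary, independently for each $j$ and each look.
From the unordered collection of the $\hat y_j$, called the \emph{view}, the robot computes a displacement and then carries it out.

In the \emph{semi-synchronous} model, time is divided into rounds, and every cycle is completed in the round in which it starts.
In the \emph{asynchronous} model there is no such restriction. A robot may be seen while it moves,
and the others may perform any number of cycles between its look and the end of its move.
The task is \emph{convergence}: there must be a point $x^\infty$ such that
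\begin{equation}\label{conv}
   \lim_{t\to\infty} x_i(t) = x^\infty \qquad\mbox{for all } i=1,\dots,N.
\end{equation}

With exact measurements, \eqref{conv} is achieved asynchronously by moving to the center of gravity \cite{CP05}.
Under \eqref{err}, it was shown in \cite{CP08} that no algorithm works in the plane for $\theta\geq\pi/3$,
even if all robots act in every round.
The same paper introduced the restricted center-of-gravity algorithm (RCG) and proved its convergence
in the semi-synchronous model for relative errors below about $0.2$, which limits $\theta$ to less than $12^\circ$.
Asynchronous convergence was obtained there only on the line.
This left two problems. The first is to locate the true tolerance between $12^\circ$ and $60^\circ$.
The second is whether any positive tolerance survives asynchrony in the plane.
Cohen and Peleg conjectured that it does, and that RCG itself converges for sufficiently small errors.

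The later results known to us restrict the form of the errors.
Yamamoto, Izumi, Katayama, Inuzuka and Wada \cite{YIKIW} assume that all vectors in a view
undergo the same rotation and dilation, and obtain the sharp tolerance $\pi/2$ for semi-synchronous robots.
Kirkpatrick, Kostitsyna, Navarra, Prencipe and Santoro \cite{KKNPS} treat asynchronous robots
whose measured directions are distorted by a homeomorphism of the circle that commutes with the antipodal map.
Under either assumption a robot can still tell whether it is a vertex of the convex hull of the group.
Under \eqref{err} it cannot.

We solve both problems by showing that the tolerance is exactly $\pi/3$ and is not reduced by asynchrony.
The proof has three parts.
First, as in \cite{CP05}, we keep track of the destinations of unfinished moves along with the positions.
Second, a geometric lemma extracts from the distorted view a direction that makes an acute angle
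with the true direction of every robot whose distance is close to the diameter of the group.
Third, we show that a short step in this direction ends at a controlled distance from every point
that another robot has yet to pass, however old the observation on which that robot is acting.

The same scheme, applied to enclosing balls, extends the result of \cite{YIKIW} to asynchronous robots.
The algorithm RCG takes long steps and needs a separate argument, by which we prove the conjecture of \cite{CP08} for each $N$.

Section \ref{sec:main} motivates the threshold, completes the description of the model, and states the results.
Independent errors are treated in Section \ref{sec:indep}, uniform errors in Section \ref{sec:unif},
and the algorithm RCG in Section \ref{sec:RCG}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Motivation, assumptions and main results}\label{sec:main}
Consider first two robots in the complex plane that act simultaneously.
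Let each travel the fraction $\lambda$ of their distance in the direction in which it sees the other,
and let both directions be wrong by the angle $\theta$. The difference $x_2-x_1$ is then multiplied by $1-2\lambda e^{i\theta}$, and
\[
   |1-2\lambda e^{i\theta}|^2 = 1-4\lambda(\cos\theta-\lambda).
\]
For $\theta>0$ both robots leave the segment that joined them, so the usual invariance of the convex hull is lost.
Their distance nevertheless decreases whenever $0<\lambda<\cos\theta$.
This suggests taking short steps and working with distances instead of hulls.

With three robots a new obstruction appears. A robot at a vertex of an equilateral triangle sees the other two at the angle $\pi/3$.
Two errors of size $\pi/3$ open this angle to $\pi$, and the robot no longer knows on which side the triangle lies.
On the other hand, the robots at maximal distance from an endpoint of a diameter
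always lie in a sector of opening $\pi/3$. One may therefore hope that the triangle is the worst case.

We now fix the assumptions. The adversary chooses the times of the looks, which are positive.
Every robot looks infinitely often, and each bounded time interval contains finitely many looks.
At each look the adversary also chooses the orientation, handedness and unit of length of the frame in which the view is given.
Our algorithms do not depend on the frame, except for ties, which may be broken arbitrarily.
We therefore write them in global coordinates. Throughout,
\[
   0\leq\eps<1, \qquad \kappa:=\frac{1+\eps}{1-\eps}.
\]

Motion may be inaccurate and may be interrupted. If the computed displacement is $\hat q$, the adversary picks
a vector $\tilde q$ and a number $\tau\in[0,1]$, and the actual displacement is $q=\tau\tilde q$, where
\begin{equation}\label{move}
   (1-\eps)|\hat q|\leq|\tilde q|\leq(1+\eps)|\hat q|, \qquad \angle(\tilde q,\hat q)\leq\varphi, \qquad
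   |q|\geq\min\{\delta,|\tilde q|\}.
\end{equation}
Here $\delta\in(0,\infty]$ is fixed but unknown to the robots, and $\delta=\infty$ describes uninterrupted moves.
The robot travels along the segment from $x_i(s)$ to $x_i(s)+q$ continuously and without turning back, with arbitrary speed and pauses.
The cycle is \emph{completed} when the endpoint is reached, which happens no later than the robot's next look.

Time is measured in \emph{epochs} $[T_k,T_{k+1}]$. Here $T_0:=0$, and $T_{k+1}$ is the first time by which
every robot has completed a cycle whose look took place after $T_k$. Note that $T_k\to\infty$.
The diameter of the group is denoted by
\[
   d_x(t):=\max_{i,j}|x_i(t)-x_j(t)|.
\]

\begin{theorem}\label{thm:main}
Let $\theta+\varphi<\pi/2$, and suppose that one of the following conditions holds:
\begin{enumerate}[(i)]
\item $d=2$ and $\kappa^2<2\cos(\theta+\varphi)$;
\item $d=2$ and $\theta+\varphi<\pi/6$;
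\item $d$ is arbitrary and $2\kappa\sin(\theta+\varphi)<1$.
\end{enumerate}
Then there are an algorithm and a constant $c\in(0,1)$, depending only on $\eps,\theta,\varphi$,
such that every asynchronous execution with any number of robots satisfies \eqref{conv}.
Moreover, $d_x(t)\leq D_k$ for $t\geq T_{2k}$, where
\begin{equation}\label{rate}
   D_0:=d_x(0), \qquad D_{k+1}:=D_k-c\min\{\delta,D_k\}.
\end{equation}
\end{theorem}

For uninterrupted moves, the diameter bound is thus halved within a number of epochs that does not depend on $N$.
The algorithm uses neither $N$ nor $\delta$, and it does not need to detect how many robots share a position.
In the opposite direction we have the following result. Its case $N=3$ is the impossibility theorem of \cite{CP08}.

\begin{theorem}\label{thm:lower}
Let $d=2$, let $N\geq 3$ be odd, and suppose that
\[
   \theta\geq\frac{\pi}{4}\Bigl(1+\frac1N\Bigr), \qquad \kappa\geq\frac{1}{2\sin(\pi/(2N))}.
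\]
Then no algorithm guarantees \eqref{conv} for $N$ robots, even if they act simultaneously and move exactly.
\end{theorem}

Since $2\cos\theta>1$ for $\theta<\pi/3$, Theorem \ref{thm:main}(i) and Theorem \ref{thm:lower} with $N=3$ determine the tolerance.

\begin{corollary}\label{cor:main}
Let $d=2$ and $\varphi=0$. For a given $\theta$, there exist $\eps>0$ and an algorithm that guarantees convergence
for every $N$ if and only if $\theta<\pi/3$. This holds in the asynchronous, the semi-synchronous and the fully synchronous model alike.
\end{corollary}

Theorem \ref{thm:main}(ii) and Theorem \ref{thm:lower} with large $N$ also show that the tolerance valid for
all $\eps<1$ and all $N$ lies between $\pi/6$ and $\pi/4$.
We do not determine the exact tolerance for each fixed $\eps>0$, nor in dimensions $d\geq3$.

We say that the errors are \emph{uniform} if at each look
\begin{equation}\label{unif}
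   \hat y_j=\sigma Qy_j \qquad\mbox{for all } j,
\end{equation}
where $\sigma\in[1-\eps,1+\eps]$ and $Q$ is an orthogonal map that turns no vector by more than $\theta$.
Both may change from one look to the next.

\begin{theorem}\label{thm:unif}
Let the errors be uniform, let $d$ be arbitrary, and let $\theta+\varphi<\pi/2$.
Then the conclusion of Theorem \ref{thm:main} holds, with the bound $d_x(t)\leq 2D_k$ in place of $d_x(t)\leq D_k$.
\end{theorem}

This is optimal, because planar convergence under uniform errors is impossible for $\theta\geq\pi/2$ by \cite{YIKIW}.

Our last result concerns the algorithm RCG of \cite{CP08}.
It has a parameter $\eps_0\in[0,1)$, meant to be a bound for the relative error. The robot computes
\begin{equation}\label{RCG}
   \bar y:=\frac1N\sum_{j=1}^N\hat y_j, \qquad
   \rho:=\frac{\eps_0}{1-\eps_0}\cdot\frac1N\sum_{j=1}^N|\hat y_j|, \qquad
   \hat q:=\begin{cases} (1-\rho/|\bar y|)\,\bar y & \mbox{if } |\bar y|>\rho,\\ 0 & \mbox{otherwise.}\end{cases}
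\end{equation}

\begin{theorem}\label{thm:RCG}
Let $d$ be arbitrary and let $\eps,\theta,\varphi,\eps_0\leq 10^{-5}N^{-2}$.
Then every asynchronous execution of \eqref{RCG} under the errors \eqref{err} and \eqref{move} satisfies \eqref{conv}.
\end{theorem}

Unlike in Theorem \ref{thm:main}, the admissible error here depends on $N$.
We do not know whether the particular algorithm \eqref{RCG} has an asynchronous tolerance independent of $N$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Convergence under independent errors}\label{sec:indep}
Fix an execution. The \emph{target} $g_i(t)$ is the point at which robot $i$ ends the latest cycle that it began at or before time $t$.
Before its first look we put $g_i(t):=x_i(0)$. The \emph{segment} of robot $i$ is
\[
   S_i(t):=[x_i(t),g_i(t)].
\]
The target is the point actually reached, so it includes the errors and the interruption in \eqref{move}.
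It is used only in the analysis.

Between two looks of robot $i$ the set $S_i$ can only shrink.
At a look, the single point $S_i=\{x_i\}$ is replaced by $[x_i,x_i+q]$.
We process simultaneous looks one at a time, in any order.
Statements about the segments can then be proved by induction over the looks.

Since the convex hull is not invariant, decay of the diameter does not by itself prevent the group from drifting.
The first lemma rules this out.

\begin{lemma}\label{lem:limit}
Suppose that during the epoch $[T_k,T_{k+1}]$ the diameter $d_x$ and the lengths of all segments are at most $A_k$,
and that $\sum_k A_k<\infty$. Then \eqref{conv} holds.
\end{lemma}

\begin{proof}
Take a robot that completes its first cycle begun after $T_k$ only at time $T_{k+1}$.
During the epoch it travels the remainder of one move and one further move, hence at most $2A_k$.
All other robots stay within $A_k$ of it. Therefore
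$|x_i(t)-x_i(T_k)|\leq 4A_k$ for all $i$ and all $t\in[T_k,T_{k+1}]$.
Each trajectory thus has a limit, and the limits coincide because $A_k\to0$.
\end{proof}

The next lemma is the only place where the conditions (i)--(iii) are used.
Bisectors of sectors have been used for robots that sense only directions in \cite{GWB},
and motion toward the farthest point appears in \cite{FN}.

\begin{lemma}\label{lem:dir}
Under the assumptions of Theorem \ref{thm:main} there are $\eta\in(0,1/2]$, $\omega\in(0,\pi/2-\varphi)$,
and a rule that assigns to each view either a unit vector $u$ or nothing, with the following property.
If at a look
\begin{equation}\label{far}
   |y_j|\geq(1-\eta)\,d_x>0
\end{equation}
for some $j$, then the rule returns a vector $u$, and $\angle(u,y_j)\leq\omega$ for every such $j$.
\end{lemma}

\begin{proof}
All three rules use the quantities
\[
   \hat r:=\max_k|\hat y_k|, \qquad F:=\{k:\ |\hat y_k|\geq(1-\eta)\hat r/\kappa\},
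\]
which are determined by the view. A rule returns nothing whenever its description below does not apply.
Put $b:=(1-\eta)^2/\kappa^2$, and take $\eta\in(0,1/2]$ so small that $2\eta<b^2$.

Let $j$ satisfy \eqref{far}, and scale so that $d_x=1$. Then $(1-\eps)(1-\eta)\leq|\hat y_j|\leq\hat r\leq1+\eps$.
It follows that $j\in F$ and that $|y_k|\geq b$ for all $k\in F$. Since $|y_j-y_k|\leq1$, we get
\begin{equation}\label{acute}
   2\,y_j\cdot y_k\geq(1-\eta)^2+|y_k|^2-1\geq|y_k|^2-2\eta>0 \qquad\mbox{for } k\in F.
\end{equation}

\smallskip
\emph{Case (i).} If the directions of the vectors $\hat y_k$, $k\in F$, lie in an arc of the unit circle shorter than $\pi$,
let $u$ be the midpoint of the shortest arc containing them.

Since $\kappa^2/2<\cos(\theta+\varphi)$, we may decrease $\eta$ so that $\Gamma:=\arcsin(1/(2b))$ is defined
and $\Gamma+\theta+\varphi<\pi/2$. If $k,l\in F$ and $\gamma=\angle(y_k,y_l)$, then
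\[
   1\geq|y_k-y_l|^2=(|y_k|-|y_l|)^2+4|y_k||y_l|\sin^2(\gamma/2)\geq4b^2\sin^2(\gamma/2),
\]
so $\gamma\leq2\Gamma$. By \eqref{acute} the true directions of the robots in $F$ lie in an open half-circle.
They can therefore be represented by real angles $\alpha_k$ that differ from one another by at most $2\Gamma$.
The measured directions have angles $\hat\alpha_k$ with $|\hat\alpha_k-\alpha_k|\leq\theta$,
and these lie in an interval of length $2\Gamma+2\theta<\pi$.
Hence $u$ is defined, and its angle is $\frac12(\max\hat\alpha_k+\min\hat\alpha_k)$. Now
\[
   \max_{k\in F}\hat\alpha_k\leq\alpha_j+2\Gamma+\theta, \qquad \min_{k\in F}\hat\alpha_k\leq\hat\alpha_j\leq\alpha_j+\theta,
\]
so the angle of $u$ is at most $\alpha_j+\Gamma+\theta$. By symmetry it is at least $\alpha_j-\Gamma-\theta$.
We take $\omega:=\Gamma+\theta$.

\smallskip
\emph{Case (ii).} Let $U$ be the set of unit vectors $e$ such that all $\hat y_k$, $k\in F$, make an angle of at most $\pi/2+\theta$ with $e$,
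and at least one of them makes an angle of at most $\theta$ with $e$.
This set is compact and determined by the view. By \eqref{acute} it contains $y_j/|y_j|$.
Any two of its elements make an angle of at most $\pi/2+2\theta<\pi$.

We claim that the origin is not in the convex hull of $U$.
Otherwise, by Carath\'eodory's theorem, three points of $U$ cut the circle into three arcs of length at most $\pi$,
and hence of length at most $\pi/2+2\theta$.
Let $e$ be one of these points, and let $\alpha,\alpha'$ be the lengths of the two arcs that meet at $e$.
Some $\hat y_k$ with $k\in F$ makes a signed angle $\xi$ with $e$, where $|\xi|\leq\theta$.
For a suitable orientation, the signed angles from $\hat y_k$ to the other two points are $\alpha-\xi$ and $-(\alpha'+\xi)$.
Their absolute values are at most $\pi/2+3\theta<\pi$, so they are the actual angles,
and by the definition of $U$ they are at most $\pi/2+\theta$. Thus
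\[
   \alpha+\alpha'\leq\pi+2\theta<4\pi/3.
\]
Summing over the three points gives $4\pi<4\pi$, which proves the claim.

Consequently $U$ lies in an open half-circle, and then in an arc of length at most $\pi/2+2\theta$.
We let $u$ be the midpoint of the shortest such arc and take $\omega:=\pi/4+\theta$.

\smallskip
\emph{Case (iii).} Let $u:=\hat y_k/|\hat y_k|$, where $|\hat y_k|=\hat r$.
Then $k\in F$ and $|y_k|\geq(1-\eta)/\kappa$. By \eqref{acute} and $|y_j|\leq1$,
\[
   \cos\angle(y_j,y_k)\geq\frac{|y_k|}{2}-\frac{\eta}{|y_k|}\geq\frac{1-\eta}{2\kappa}-\frac{\eta\kappa}{1-\eta}=:h.
\]
For small $\eta$ we have $h>\sin(\theta+\varphi)$, and we take $\omega:=\theta+\arccos h$.
\end{proof}

We can now define the algorithm. Put
\begin{equation}\label{const}
   m:=\cos(\omega+\varphi), \qquad \Lambda:=\min\Bigl\{\frac\eta4,\frac m6\Bigr\}, \qquad c:=\frac{m\Lambda}{8\kappa^2}.
\end{equation}
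If the rule of Lemma \ref{lem:dir} returns $u$, the robot chooses
\begin{equation}\label{alg}
   \hat q:=\frac{\Lambda}{(1+\eps)^2}\,\hat r\,u,
\end{equation}
and otherwise $\hat q:=0$. By \eqref{err} and \eqref{move}, every actual displacement satisfies
\begin{equation}\label{short}
   |q|\leq\Lambda d_x,
\end{equation}
where $d_x$ is taken at the time of the look. If $j$ satisfies \eqref{far}, then also
\begin{equation}\label{approach}
   q\cdot y_j\geq m|q||y_j|, \qquad |q|\geq\min\{\delta,\ \Lambda|y_j|/\kappa^2\}.
\end{equation}

For $D>0$ we call the system \emph{$D$-confined} if the union of the segments has diameter at most $D$
and each segment has length at most $\Lambda D$. We write
\[
   D':=D-c\min\{\delta,D\}.
\]
By \eqref{const}, $D'\geq(1-\eta/2)D\geq\Lambda D$.

\begin{lemma}\label{lem:look}
Let the system be $D$-confined just before a look of robot $i$. Then its new target satisfies
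\begin{equation}\label{target}
   |g_i-p|\leq D' \qquad\mbox{for all } p\in S_j,\ j\neq i,
\end{equation}
and the system is $D$-confined after the look.
\end{lemma}

\begin{proof}
We have $|q|\leq\Lambda D$ by \eqref{short}. Fix $j\neq i$ and $p\in S_j$, and put $z:=p-x_i$.
Then $|z|\leq D$, $|z-y_j|\leq\Lambda D$ and $|g_i-p|=|z-q|$.

If $|y_j|<(1-\eta)D$, then
\[
   |z-q|\leq(1-\eta+2\Lambda)D\leq(1-\eta/2)D\leq D'.
\]

Otherwise \eqref{far} holds, because $d_x\leq D$, and $|y_j|\geq D/2$.
By \eqref{approach}, $q\cdot z\geq(m/2-\Lambda)|q|D$. Therefore
\[
   |z-q|^2\leq D^2-(m-3\Lambda)|q|D\leq D^2-\frac m2|q|D\leq\Bigl(D-\frac m4|q|\Bigr)^2.
\]
The second inequality in \eqref{approach} gives $\frac m4|q|\geq c\min\{\delta,D\}$, which proves \eqref{target}.

Both endpoints of the new segment are within $D$ of every $p\in S_j$, $j\ne i$.
By convexity the same holds for all its points. Its length is at most $\Lambda D$, so the system remains $D$-confined.
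\end{proof}

Estimate \eqref{target} does not depend on when the other segments were created.
For this reason the next lemma needs no bound on the number of cycles in an epoch.

\begin{lemma}\label{lem:epoch}
If the system is $D$-confined at time $T_k$, then it is $D$-confined at all later times and $D'$-confined at time $T_{k+2}$.
\end{lemma}

\begin{proof}
The first assertion follows from Lemma \ref{lem:look} by induction over the looks.
In particular, \eqref{target} holds at every look after $T_k$.

Fix $i\neq j$ and consider the first cycle of robot $i$ that begins after $T_k$. Let $g$ be its target.
Just after its look, $S_j$ lies in the closed ball $B(g,D')$ by \eqref{target}.
This remains true until the cycle is completed. Indeed, throughout this period $g\in S_i$.
Hence at each look of robot $j$ the new target lies in $B(g,D')$ by \eqref{target},
and the starting point of the new segment is already there.

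When the cycle is completed we have $S_i=\{g\}$, and therefore
\begin{equation}\label{pair}
   |p-p'|\leq D' \qquad\mbox{for all } p\in S_i,\ p'\in S_j.
\end{equation}
By \eqref{target} and convexity, \eqref{pair} is preserved at every later look of either robot.

From time $T_{k+1}$ on, \eqref{pair} thus holds for all $i\neq j$. Each single segment has length at most $\Lambda D\leq D'$,
so the union of the segments has diameter at most $D'$.
Every segment present at time $T_{k+2}$ comes from a look after $T_{k+1}$,
and has length at most $\Lambda D'$ by \eqref{short}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $D_0=0$, no robot ever moves. Otherwise the system is $D_0$-confined at time $0$, when all segments are points.
By Lemma \ref{lem:epoch} it is $D_k$-confined for all $t\geq T_{2k}$, which gives the bound on $d_x$.
The sequence \eqref{rate} decreases by $c\delta$ at each step as long as it exceeds $\delta$, and geometrically afterwards.
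It is therefore summable, and Lemma \ref{lem:limit} yields \eqref{conv}.
\end{proof}

The lower bound extends the triangle argument of \cite{CP08} to regular polygons.

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Place the robots at the vertices of a regular $N$-gon of circumradius $R$, centered at the origin.
From one vertex, the others are seen at the distances $2R\sin(k\pi/N)$ and at the angles $k\pi/N$
from the tangent to the circumcircle, $k=1,\dots,N-1$.
The ratio of the largest to the smallest of these distances is
\[
   \frac{\cos(\pi/(2N))}{\sin(\pi/N)}=\frac{1}{2\sin(\pi/(2N))}\leq\kappa,
\]
so the adversary can report all of them as equal.
For $k=1,\dots,(N-1)/2$, pair the robots $k$ and $k+(N-1)/2$.
Their directions differ by $\frac\pi2(1-\frac1N)$, and turning each away from the other by $\frac\pi4(1+\frac1N)\leq\theta$ makes them opposite.
The resulting view is invariant under $y\mapsto-y$.

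The adversary gives this view to all robots, in frames that correspond to one another under the rotations of the polygon.
The computed displacements $q_i$ then correspond under the same rotations.
Turning every frame by $\pi$ leaves the input of the algorithm unchanged and replaces each $q_i$ by $-q_i$.
The adversary can thus arrange that $q_i\cdot x_i\geq0$ for all $i$.
The new positions $x_i+q_i$ form a regular $N$-gon centered at the origin, with circumradius at least $R$.
Repeating this in every round prevents convergence.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Convergence under uniform errors}\label{sec:unif}
Under \eqref{unif} the view is similar to the true configuration. As in \cite{AOSY, YIKIW},
we let the robots move toward the center of the smallest enclosing ball.
The steps are again short, and an enclosing ball for the segments takes the place of their diameter.

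\begin{proof}[Proof of Theorem \ref{thm:unif}]
Put
\[
   m:=\cos(\theta+\varphi), \qquad \eta:=\frac{m^2}{128}, \qquad \Lambda:=\frac\eta2, \qquad c:=\frac{m\Lambda}{8\kappa^2}.
\]
The robot computes the center $\hat z$ of the smallest ball containing all $\hat y_j$, including $\hat y_i=0$,
and chooses $\hat q:=\Lambda\hat z/(1+\eps)^2$.
If $B(z,r)$ is the smallest ball containing the true positions, then $\hat z=\sigma Q(z-x_i)$. Hence
\begin{equation}\label{ballstep}
   q\cdot(z-x_i)\geq m|q||z-x_i|, \qquad
   \min\{\delta,\ \Lambda|z-x_i|/\kappa^2\}\leq|q|\leq\Lambda r.
\end{equation}

Suppose that at time $T_k$ all segments have length at most $\Lambda R$ and lie in a ball of radius $R>0$.
Put $R':=R-c\min\{\delta,R\}$, so that $R'\geq(1-\Lambda)R$.
We claim that at all later times there is a point $w$ with the following properties:
\begin{enumerate}[(a)]
\item all segments have length at most $\Lambda R$ and lie in $B(w,R)$;
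\item every current target that comes from a look after $T_k$ lies in $B(w,R')$;
\item if a robot has completed a cycle begun after $T_k$, its whole segment lies in $B(w,R')$.
\end{enumerate}
These properties hold at time $T_k$ and persist between looks, since (b) implies (c) at the moment of completion.
Consider a look of robot $i$. By (a) we have $r\leq R$, so the new segment has length at most $\Lambda R$.

If $r<(1-\eta)R$, then all segments, including the new one, lie within distance $r+\Lambda R\leq(1-\Lambda)R$ of $z$.
We replace $w$ by $z$, and (a)--(c) hold.

If $r\geq(1-\eta)R$, we keep $w$. By convexity it suffices to show that $|g_i-w|\leq R'$.
The center $z$ lies in the convex hull of the positions on the boundary of $B(z,r)$.
One of these positions, say $p$, therefore satisfies $(p-z)\cdot(w-z)\leq0$, and $R^2\geq|p-w|^2\geq r^2+|w-z|^2$. Thus
\[
   |w-z|\leq\sqrt{2\eta}\,R=mR/8.
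\]
If $|x_i-w|\leq3R/4$, then $|g_i-w|\leq(3/4+\Lambda)R\leq R'$.
Otherwise $|z-x_i|\geq R/2$, and \eqref{ballstep} gives $q\cdot(w-x_i)\geq\frac38m|q|R$. Consequently
\[
   |g_i-w|^2\leq R^2-\Bigl(\frac34m-\Lambda\Bigr)|q|R\leq R^2-\frac m2|q|R\leq\Bigl(R-\frac m4|q|\Bigr)^2.
\]
Since $\frac m4|q|\geq c\min\{\delta,R\}$ by \eqref{ballstep}, the claim is proved.

By (c), at every time from $T_{k+1}$ on, all segments lie in a ball of radius $R'$.
By \eqref{ballstep}, those present at time $T_{k+2}$ have length at most $\Lambda R'$.
Starting from $R=D_0$ and iterating, we find that for $t\geq T_{2k}$ all segments lie in a ball of radius $D_k$.
Hence $d_x(t)\leq2D_k$, and Lemma \ref{lem:limit} gives \eqref{conv}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Convergence of the restricted center-of-gravity algorithm}\label{sec:RCG}
The steps of \eqref{RCG} can be comparable to the diameter, so Lemma \ref{lem:look} does not apply.
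We use instead the fact that every robot has weight $1/N$ in the center of gravity $\bar x:=\frac1N\sum_jx_j$.
In particular, a robot that is still carrying out an old move limits the drift of all the others.

Put $\zeta:=1/(2000N^2)$. The only property of the algorithm that we need is that at every look
the new target can be written as
\begin{equation}\label{aim}
   g_i=(1-\tau)x_i+\tau a, \qquad |a-\bar x|\leq\zeta d_x, \qquad \tau\in[0,1],
\end{equation}
where either $\tau=1$ or $|g_i-x_i|\geq\delta$.

\begin{lemma}\label{lem:stage}
Assume \eqref{aim}, and let all segments lie in a ball of radius $R>0$ at time $t_0$.
Then there is a time $t_2>t_0$ such that every robot looks in $(t_0,t_2]$,
all segments lie in the concentric ball of radius $2R$ during $[t_0,t_2]$,
and at time $t_2$ they lie in a ball of radius $\gamma R$, where
\[
   \gamma:=\frac{1-1/(640N)}{1-1/(1000N)}<1.
\]
\end{lemma}

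\begin{proof}
We translate and rescale (also $\delta$) so that the given ball is $B(0,R)$ with $R=1-2N\zeta=1-1/(1000N)$.
Let $t_1$ be the first time by which every robot has looked after $t_0$.

\smallskip
\emph{Step 1: the segments stay in the unit ball during $[t_0,t_1]$.}
Throughout this interval, a robot whose first look after $t_0$ occurs at $t_1$ is on its old segment, and hence in $B(0,R)$.
If at a look all positions are in the unit ball, then
\[
   |\bar x|\leq1-\frac{1-R}{N}=1-2\zeta, \qquad d_x\leq2.
\]
By \eqref{aim} the point $a$ and the new segment lie in the unit ball. The assertion follows by induction.

\smallskip
\emph{Step 2: a group that is not too small aims strictly inward.}
Put $\beta:=8N\zeta$, and note that $\beta\leq1/4$. Suppose that at a look all positions lie in $B(0,\varrho)$ with $\varrho\leq1$.
The two endpoints of a diameter give $\sum_j|x_j-\bar x|^2\geq d_x^2/2$. Therefore
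\[
   |\bar x|^2=\frac1N\sum_j|x_j|^2-\frac1N\sum_j|x_j-\bar x|^2\leq\varrho^2-\frac{d_x^2}{2N},
\]
and so $|\bar x|\leq\varrho-d_x^2/(4N)$. Together with \eqref{aim} this yields
\begin{equation}\label{depth}
   |a|\leq\varrho-\frac{d_x^2}{8N} \qquad\mbox{whenever } d_x\geq\beta.
\end{equation}

\smallskip
\emph{Step 3: the diameter of the positions falls to $\beta$.}
Suppose that $d_x(t)>\beta$ for all $t\geq t_1$. By \eqref{depth} the segments then stay in the unit ball.
At every look after $t_1$ we have $|a-x_i|\leq2$, and hence $\tau\geq\tau_0:=\min\{1,\delta/2\}$.
Consider an epoch that starts after $t_1$ with all segments in $B(0,\varrho)$, $\varrho\leq1$.
By \eqref{depth} they remain in this ball, and every new target lies in $B(0,\varrho-\tau_0\beta^2/(8N))$.
At the end of the epoch all segments lie in this smaller ball.
The radius would thus decrease by a fixed amount in every epoch, which is impossible.

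Hence there is a first time $t_2\geq t_1$ with $d_x(t_2)\leq\beta$.
By continuity, $d_x\geq\beta$ at all looks in $(t_1,t_2]$.
Step 1 and \eqref{depth} show that at all looks in $(t_0,t_2]$ the point $a$ lies in the unit ball,
and that the segments stay there during $[t_0,t_2]$. Note that $1\leq2R$.

\smallskip
\emph{Step 4: at time $t_2$ the segments fit into a smaller ball.}
Put $p:=x_1(t_2)$, so that all positions are within $\beta$ of $p$.
The current cycle of each robot $i$ began in $(t_0,t_2]$. Let $q$ be its displacement.
If $|q|\leq1/2$, then $|g_i-p|\leq1/2+\beta\leq3/4$.
If $|q|>1/2$, then at the corresponding look we had $\tau\geq1/4$ and
\[
   \frac12<|a-x_i|\leq\Bigl(1-\frac1N+\zeta\Bigr)d_x\leq d_x.
\]
In this case \eqref{depth} gives $|a|\leq1-1/(32N)$, and therefore $|g_i|\leq1-1/(128N)$.

Thus every endpoint $v$ of a segment lies in the unit ball and satisfies $|v-p|\leq3/4$ or $|v|\leq1-1/(128N)$.
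Let $\mu:=1/(160N)$. In the two cases we obtain, respectively,
\[
   |v-\mu p|\leq(1-\mu)|v|+\mu|v-p|\leq1-\frac\mu4, \qquad
   |v-\mu p|\leq1-\frac1{128N}+\mu.
\]
Both bounds equal $1-1/(640N)=\gamma R$. By convexity, all segments lie in $B(\mu p,\gamma R)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:RCG}]
Let $\eps_*:=10^{-5}N^{-2}$. By \eqref{err} we have $|\hat y_j-y_j|\leq(\eps+\theta)|y_j|$, and so
\[
   |\bar y-(\bar x-x_i)|\leq2\eps_*d_x.
\]
In both cases of \eqref{RCG}, $|\hat q-\bar y|\leq\rho\leq2\eps_*d_x$ and $|\hat q|\leq|\bar y|\leq(1+\eps)d_x$.
By \eqref{move}, $|\tilde q-\hat q|\leq(\eps+\varphi)|\hat q|\leq3\eps_*d_x$.
The point $a:=x_i+\tilde q$ therefore satisfies
\[
   |a-\bar x|\leq7\eps_*d_x\leq\zeta d_x,
\]
and \eqref{aim} holds, with $\tau=1$ if $\tilde q=0$.

We apply Lemma \ref{lem:stage} repeatedly, starting from a ball of radius $R>0$ that contains the initial positions.
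This divides time into consecutive intervals, which exhaust $[0,\infty)$ because each contains a look.
During the $n$-th interval, $n\geq0$, all robots lie in one ball of radius $2\gamma^nR$.
Consecutive balls intersect and their radii are summable, so all robots converge to the same point.
\end{proof}

Since the proof uses only \eqref{aim}, it also covers the plain center-of-gravity algorithm, which is the case $\eps_0=0$,
and errors in the computation of $\hat q$ of size at most $\eps_*d_x$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
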